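\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A short proof of the Frank--Laptev bound]{A short proof of the Frank--Laptev bound for two-dimensional Schr\"odinger operators on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank and Laptev proved that Solomyak's Orlicz norm bound on the number of negative eigenvalues of a two-dimensional Schr\"odinger operator holds, under Dirichlet boundary conditions, with one constant for all open sets of finite measure. We derive this theorem from the inequalities of Bessel and Jensen, without coverings and without Orlicz space theory. The constant we obtain is less than $0.53$.
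\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the number of bound states of a Schr\"odinger operator on an open subset of the plane. The size of the potential is measured by means of the convex function
$$
\A(t):=e^{|t|}-1-|t| \,.
$$
Given a non-empty open set $\Omega\subset\R^2$ of finite measure and a measurable function $g$ on $\Omega$, we put
$$
\|g\|_{\B,\Omega}:=\sup\left\{\left|\int_\Omega fg\,dx\right| :\ f:\Omega\to\C \text{ measurable},\ \int_\Omega\A(f)\,dx\leq|\Omega|\right\},
$$
and we write $g\in L^\B(\Omega)$ if this is finite. (The letter $\B$ refers to the Legendre transform of $\A$, which will not be needed.) For real $V\in L^\B(\Omega)$ the operator $-\Delta_\Omega^D+V$ is defined by the quadratic form $\int_\Omega(|\nabla u|^2+V|u|^2)\,dx$ on $H^1_0(\Omega)$. We let $N(-\Delta_\Omega^D+V)$ be the dimension of its spectral subspace for $(-\infty,0)$. When finite, this is the number of negative eigenvalues, counted with multiplicity. Finally, $V_-:=\max\{-V,0\}$.

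We shall prove the following.

\begin{theorem}\label{main}
Let $\tau=1.146\ldots$ be the positive solution of $\A(\tau)=1$. Then for every non-empty open set $\Omega\subset\R^2$ of finite measure and every real $V\in L^\B(\Omega)$,
\begin{equation}\label{eq:main}
N(-\Delta_\Omega^D+V)\leq\frac{1+2\tau}{2\pi}\,\|V_-\|_{\B,\Omega} \,.
\end{equation}
\end{theorem}

With an unspecified universal constant this is the main theorem of Frank and Laptev \cite[Theorem 1.1]{FrLa}. It goes back to Solomyak \cite{So}, who introduced the norm in this context and whose constant depends on the domain. The constant in \eqref{eq:main} is less than $0.53$ and exceeds the optimal one by a factor of less than $6.6$; see Remark \ref{lower}.

The point of this note is the proof. The argument in \cite{FrLa} covers $\Omega$ by cubes adapted to $V$. It relies on the Besicovitch lemma, on a Trudinger inequality that is uniform over the intersections of cubes with $\Omega$, and on superadditivity and continuity properties of the norm. None of these is used below. We choose a basis of the negative spectral subspace that is orthonormal with respect to $-\Delta+m$, where
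$$
m=2\,|\Omega|^{-1}\|V_-\|_{\B,\Omega} \,,
$$
and show that $2\pi$ times its density is an admissible function $f$ in the definition of the norm. The theorem follows at once.

\medskip

Let us describe the earlier work on which this rests. The only analytic ingredient, Proposition \ref{rumin}, is an instance of the method of Rumin \cite{Ru1,Ru2}. We claim no novelty for it, and we prove it in full. Densities of systems orthonormal with respect to $-\Delta+m$ were estimated in $L^p$ by Lieb \cite{Li}. Exponential bounds were obtained by Arora, Nam and Nguyen \cite{ArNaNg} for systems with orthonormal gradients on bounded domains, and by Nguyen and Tran \cite{NgTr}, with the sharp exponent, for orthonormal systems in $H^1(\R^2)$.

The idea of counting eigenvalues by applying Rumin's inequality to a basis of the negative spectral subspace is due to Frank \cite{Fr}, who proved the Cwikel--Lieb--Rozenblum bound in dimensions $d\geq3$ in this way. There the basis has orthonormal gradients, that is, $m=0$. In two dimensions this normalization loses a logarithm, since for the first $N$ Dirichlet eigenfunctions the mean of the density is then of order $\ln N$. Adding and subtracting a positive term is a familiar remedy in low dimensions; see, for instance, Molchanov and Vainberg \cite{MoVa}. What appears to be new here is that, if this term is the above multiple of $\|V_-\|_{\B,\Omega}$, Frank's argument gives a bound that is both linear in $V$ and uniform in $\Omega$.

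A proof without coverings of the analogue of Solomyak's estimate on classical and quantum tori was recently found by Liu and Zhang \cite{LiZh}. They decompose the relevant operator into a finite rank part, a bounded part, which is treated with ideas from \cite{HKRV}, and a Hilbert--Schmidt part. Applying their estimate on a torus containing $\Omega$ requires $\Omega$ to be bounded and brings in the size of the torus, so it does not directly give Theorem \ref{main}. Our proof needs no operator decomposition, trace ideals or Birman--Schwinger principle.

\medskip

In Section \ref{sec:strategy} we state the inequality for orthonormal functions and deduce Theorem \ref{main} from it. The inequality is proved in Section \ref{sec:rumin}. Appendix \ref{sec:form} contains the routine verification that the quadratic form above is closed and bounded from below.

\section{Strategy of the proof}\label{sec:strategy}

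For $m>0$ we equip $H^1(\R^2)$ with the inner product
$$
\langle u,v\rangle_m:=\int_{\R^2}\left(\nabla\overline u\cdot\nabla v+m\,\overline u\,v\right)dx \,.
$$
Functions in $H^1_0(\Omega)$ are extended by zero and regarded as elements of $H^1(\R^2)$.

\begin{proposition}\label{rumin}
Let $m>0$, let $u_1,\ldots,u_N\in H^1(\R^2)$ be orthonormal with respect to $\langle\cdot,\cdot\rangle_m$, and let $f:=2\pi\sum_{j=1}^N|u_j|^2$. Then
$$
\sum_{j=1}^N\int_{\R^2}|\nabla u_j|^2\,dx\geq\frac{m}{4\pi}\int_{\R^2}\A(f)\,dx \,.
$$
\end{proposition}

About the norm we need only a restatement of its definition: for $g\in L^\B(\Omega)$ and measurable $f\geq0$ with $a:=|\Omega|^{-1}\int_\Omega\A(f)\,dx<\infty$,
\begin{equation}\label{eq:holder}
\int_\Omega|g|\,f\,dx\leq\max\{1,a\}\,\|g\|_{\B,\Omega} \,.
\end{equation}
Indeed, convexity and $\A(0)=0$ give $\A(\theta t)\leq\theta\A(t)$ for $0\leq\theta\leq1$, so the function $\overline{\operatorname{sgn}g}\,f/\max\{1,a\}$ is admissible in the supremum. In particular, \eqref{eq:holder} shows that $\|V_-\|_{\B,\Omega}\leq\|V\|_{\B,\Omega}<\infty$, and that $\|V_-\|_{\B,\Omega}=0$ only if $V_-=0$ almost everywhere.

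\begin{proof}[Proof of Theorem \ref{main}]
Write $K:=\|V_-\|_{\B,\Omega}$. If $K=0$, the operator is non-negative and there is nothing to prove. Otherwise we set $m:=2K/|\Omega|>0$.

Let $L$ be a subspace of finite dimension $N\geq1$ of the spectral subspace for $(-\infty,0)$. It suffices to bound $N$ by the right side of \eqref{eq:main}. We have $L\subset H^1_0(\Omega)$ and
\begin{equation}\label{eq:negative}
\int_\Omega|\nabla u|^2\,dx<\int_\Omega V_-|u|^2\,dx\qquad\text{for all}\ 0\neq u\in L \,.
\end{equation}
Choose a basis $u_1,\ldots,u_N$ of $L$ that is orthonormal for $\langle\cdot,\cdot\rangle_m$, and put
$$
f:=2\pi\sum_{j=1}^N|u_j|^2\,,\qquad T:=\sum_{j=1}^N\int_\Omega|\nabla u_j|^2\,dx\,,\qquad a:=\frac1{|\Omega|}\int_\Omega\A(f)\,dx \,.
$$
By Proposition \ref{rumin}, $a$ is finite. The same proposition, followed by \eqref{eq:negative} and \eqref{eq:holder}, gives
$$
aK=\frac m2\int_\Omega\A(f)\,dx\leq2\pi T<\int_\Omega V_-f\,dx\leq\max\{1,a\}\,K \,.
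$$
This forces $a<1$, and therefore $2\pi T<K$. Moreover, Jensen's inequality gives $\A(|\Omega|^{-1}\int_\Omega f\,dx)\leq a<1$, so $\int_\Omega f\,dx<\tau|\Omega|$. Since $\langle u_j,u_j\rangle_m=1$ for each $j$, we conclude that
$$
2\pi N=2\pi T+m\int_\Omega f\,dx<K+m\tau|\Omega|=(1+2\tau)K \,. \qedhere
$$
\end{proof}

\begin{remark}\label{lower}
No constant smaller than $1/(4\pi)$ is possible in \eqref{eq:main}. To see this, let $\Omega$ be the unit disc, let $0<r<1$, and let $V=-\lambda$ for $|x|<r$ and $V=0$ elsewhere. Moser's trial function $\min\{1,\ln|x|/\ln r\}$ from \cite{Mo} has Dirichlet integral $2\pi/|\ln r|$, so there is a negative eigenvalue whenever $\lambda\pi r^2>2\pi/|\ln r|$. By Jensen's inequality, $\|V\|_{\B,\Omega}\leq\lambda\pi r^2\A^{-1}(r^{-2})$. Hence any admissible constant $C$ satisfies $1\leq2\pi C\A^{-1}(r^{-2})/|\ln r|$, and the right side tends to $4\pi C$ as $r\to0$.
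\end{remark}

\section{Rumin's inequality}\label{sec:rumin}

We use the unitary Fourier transform $\hat u(\xi)=(2\pi)^{-1}\int_{\R^2}e^{-i\xi\cdot x}u(x)\,dx$ and the notation $t_+:=\max\{t,0\}$.

\begin{proof}[Proof of Proposition \ref{rumin}]
Following Rumin, for each $E>0$ we write $u_j=v_j^E+w_j^E$, where
$$
v_j^E(x):=\frac1{2\pi}\int_{|\xi|^2<E}e^{i\xi\cdot x}\,\hat u_j(\xi)\,d\xi \,.
$$
This function is continuous in $(E,x)$, so $w_j^E(x)$ is jointly measurable. The functions $(|\xi|^2+m)^{1/2}\hat u_j$ are orthonormal in $L^2(\R^2)$. Thus, by Bessel's inequality, for every $x$,
$$
\sum_{j=1}^N|v_j^E(x)|^2\leq\frac1{(2\pi)^2}\int_{|\xi|^2<E}\frac{d\xi}{|\xi|^2+m}=\frac1{4\pi}\ln\left(1+\frac Em\right).
$$
Since $|w_j^E|^2\geq\frac12|u_j|^2-|v_j^E|^2$, it follows that
\begin{equation}\label{eq:high}
\sum_{j=1}^N|w_j^E(x)|^2\geq\frac1{4\pi}\left(f(x)-\ln\left(1+\frac Em\right)\right)_+ .
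\end{equation}
On the other hand, by the theorems of Plancherel and Tonelli,
$$
\int_{\R^2}|\nabla u_j|^2\,dx=\int_0^\infty\int_{|\xi|^2\geq E}|\hat u_j(\xi)|^2\,d\xi\,dE=\int_{\R^2}\int_0^\infty|w_j^E(x)|^2\,dE\,dx \,.
$$
We sum over $j$, insert \eqref{eq:high} and substitute $E=m(e^t-1)$. This gives
$$
\sum_{j=1}^N\int_{\R^2}|\nabla u_j|^2\,dx\geq\frac m{4\pi}\int_{\R^2}\int_0^{f(x)}(f(x)-t)\,e^t\,dt\,dx=\frac m{4\pi}\int_{\R^2}\A(f)\,dx \,. \qedhere
$$
\end{proof}

\appendix

\section{The quadratic form}\label{sec:form}

The statement of Theorem \ref{main} presupposes that the form $\int_\Omega(|\nabla u|^2+V|u|^2)\,dx$ is closed and bounded from below on $H^1_0(\Omega)$. This is standard, but it also follows from the case $N=1$ of Proposition \ref{rumin}. It is enough to apply the next lemma with $\epsilon=1/2$.

\begin{lemma}
For every $V\in L^\B(\Omega)$ and $\epsilon>0$ there is an $m>0$ such that
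$$
\int_\Omega|V||u|^2\,dx\leq\epsilon\,\langle u,u\rangle_m\qquad\text{for all}\ u\in H^1_0(\Omega) \,.
$$
\end{lemma}

\begin{proof}
Suppose not, and let $m_n:=4\pi\,2^n/|\Omega|$ for $n\geq1$. Then there are $u_n\in H^1_0(\Omega)$ with $\langle u_n,u_n\rangle_{m_n}=1$ and $\int_\Omega|V||u_n|^2\,dx>\epsilon$. By Proposition \ref{rumin}, the functions $f_n:=2\pi|u_n|^2$ satisfy $\int_\Omega\A(f_n)\,dx\leq2^{-n}|\Omega|$, and so
$$
\int_\Omega\sum_{n\geq1}\A(f_n)\,dx\leq|\Omega| \,.
$$
Hence $f_n\to0$ almost everywhere, and $F:=\sup_nf_n$ satisfies $\int_\Omega\A(F)\,dx\leq|\Omega|$. By \eqref{eq:holder}, $|V|F$ is integrable. Dominated convergence now gives $\int_\Omega|V|f_n\,dx\to0$, a contradiction.
\end{proof}

\end{document}
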